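\documentclass[11pt,nofootinbib]{revtex4}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newcommand{\diag}{\mathop{\rm diag}\nolimits}
\newcommand{\TT}{{\cal T}}
\newcommand{\NN}{{\cal N}}
\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Stable stationary regimes and exact periodic solutions in flat Gauss-Bonnet cosmology with a perfect fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the constant-volume exponential (stationary) solutions of flat anisotropic Einstein-Gauss-Bonnet cosmology with a perfect fluid $p=w\rho$, $w>-1$. For any number $n\ge4$ of spatial dimensions we derive an explicit test for their nonlinear stability, and prove that the solutions which pass it are surrounded by exactly periodic ones. We then find the sharp range of $w$ in which stable stationary solutions exist. For $n\ge5$ it is $w<1/3$, for either sign of the Gauss-Bonnet coupling $\alpha$. In $4+1$ dimensions it is $w<1/7$ for $\alpha>0$ and $w<0$ for $\alpha<0$, and outside these ranges there are no periodic solutions of any amplitude. In particular, the oscillatory regime, previously found numerically for negative pressure, also exists for dust and for positive pressure.
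\end{abstract}

\maketitle

\section{Introduction}

The Gauss-Bonnet (GB) term is the first correction to General Relativity in Lovelock gravity~\cite{Lovelock}, and its effect on flat anisotropic cosmologies has been studied since the work~\cite{Deruelle,DFB}. One such effect is the existence of anisotropic solutions with constant Hubble parameters and constant volume. They were found in vacuum for pure GB gravity by Ivashchuk~\cite{Iv10}, and in Einstein-Gauss-Bonnet gravity with a perfect fluid by Kirnos, Pavluchenko and Toporensky~\cite{KPT}, who called them stationary. In $4+1$ dimensions these authors also saw, numerically, apparently periodic trajectories near a stationary one. They saw them only for $w<0$, and reported that for $w>0$ perturbations of the stationary regime end in a singularity.

Later work extended the list of solutions. Chirkov, Pavluchenko and Toporensky~\cite{CPT} showed that stationary solutions require $w<1/3$ and a large enough density, and Kirnos~\cite{Kirnos} wrote them down at higher Lovelock orders. The oscillations were mapped numerically in~\cite{P10}, and oscillatory trajectories were found numerically with a $\Lambda$-term in $5+1$ and $6+1$ dimensions~\cite{CT}. Stability is understood when the volume is \emph{not} constant: a nondegenerate vacuum or $\Lambda$-term exponential solution is stable if the volume grows and unstable if it shrinks~\cite{P15,Iv16}. That analysis excludes constant volume, which is the only possibility for a fluid with $w\ne-1$. For this case we know only of the numerical results above and of phase portraits for metrics with two scale factors~\cite{P18}, where the solution is described as marginally stable.

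Here we treat the constant-volume case analytically. We consider \emph{regular} solutions, those with positive density which do not meet a non-standard singularity (see Section~\ref{sec:eq}). Stability means Lyapunov stability of the Hubble parameters under perturbations of all $n$ of them, at fixed $w$ and $\alpha$. A solution is \emph{periodic} if its Hubble parameters are periodic and not all constant.

\begin{theorem}
Let $n\ge4$, $\alpha\ne0$ and $w>-1$. Put
\begin{equation}\label{wstar}
w_*=\begin{cases}0,& n=4,\ \alpha<0,\\ 1/7,& n=4,\ \alpha>0,\\ 1/3,& n\ge5.\end{cases}
\end{equation}
\begin{enumerate}
\item A stable regular stationary solution exists if and only if $w<w_*$.
\item If $w<w_*$, regular periodic solutions fill a nonempty open set of initial data.
\item If $n=4$ and $w\ge w_*$, the volume has at most one critical point along every regular non-stationary solution.
\end{enumerate}
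Hence in $4+1$ dimensions regular periodic solutions exist if and only if $w<w_*$.
\end{theorem}

The paper is organized as follows. We first write the equations in a form that displays their first integrals. Next we reduce the motion near a stationary solution to a planar Hamiltonian system and compute its frequency in closed form. We then construct stable solutions for every $w<w_*$, and finally rule out oscillations in $4+1$ dimensions for $w\ge w_*$. The Conclusions summarize the results and their limits.

\section{Equations of motion}\label{sec:eq}

The Lagrangian is $R+\alpha{\cal L}_2+{\cal L}_M$, where ${\cal L}_2$ is the GB term, and the metric is $\diag\{-1,a_1^2(t),\dots,a_n^2(t)\}$. We set $8\pi G=c=1$ and $\beta=4\alpha$. Let $H=(H_1,\dots,H_n)$ with $H_i=\dot a_i/a_i$, let $e_k$ be the elementary symmetric polynomials in the $H_i$, and put
$$
V=\prod_i a_i,\qquad \theta=\dot V/V=\sum_iH_i,\qquad \sigma=\sum_iH_i^2,\qquad u=(1,\dots,1).
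$$
With upper indices marking omitted variables, the field equations are (see, e.g., \cite{KPT,P18})
\begin{equation}\label{field}
\sum_{j\ne i}\bigl(1+\beta e_2^{(ij)}\bigr)(\dot H_j+H_j^2)+e_2^{(i)}+3\beta e_4^{(i)}=-w\rho,\qquad e_2+3\beta e_4=\rho .
\end{equation}
Define
$$
f=e_2+\beta e_4,\qquad g=\nabla f,\qquad M=\nabla^2f,\qquad E=H\cdot g-f=e_2+3\beta e_4 .
$$
Here $M$ is the Hessian matrix, with $M_{ii}=0$ and $M_{ij}=1+\beta e_2^{(ij)}$. Note that $\nabla E=MH$ and
\begin{equation}\label{gdiff}
g_i-g_j=(H_j-H_i)M_{ij}.
\end{equation}
The identity $\sum_{j\ne i}H_j^2e_{k-2}^{(ij)}+(k-1)e_k^{(i)}=\theta e_{k-1}^{(i)}-e_k$ turns (\ref{field}) into
\begin{equation}\label{dyn}
M\dot H+\theta g=(f-wE)\,u,\qquad \rho=E(H).
\end{equation}
This is the known Lagrangian form of the equations (cf.~\cite{DFB,Iv10,Iv16}). Non-standard singularities occur where $\det M=0$. A solution is regular if $E>0$ and $\det M\ne0$ along it; on this open set (\ref{dyn}) is a smooth autonomous system for $H$.

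The scalar product of (\ref{dyn}) with $H$ gives $\dot E=-(1+w)\theta E$, so $V^{1+w}E$ is constant. Equation (\ref{dyn}) also says that $d(Vg)/dt$ is parallel to $u$. Writing $g_\perp$ for the orthogonal projection of $g$ onto $u^\perp$, we have
\begin{equation}\label{int}
Vg=\Pi+Pu,\qquad \Pi=Vg_\perp={\rm const},\qquad \dot P=V(f-wE).
\end{equation}
We denote by $M_\perp$ the restriction of the quadratic form $M$ to $u^\perp$.

\section{Stationary solutions}

Consider the set $\TT=\{H:\theta=0,\ E>0\}$ and the function $W=f/E$ on it. Since $e_2=-\sigma/2$ there,
\begin{equation}\label{stat}
\sigma=(1-3W)E,\qquad \beta e_4=\tfrac12(1-W)E\qquad\text{on }\TT .
\end{equation}
In particular $W<1/3$ and $\beta e_4>0$ on $\TT$. For $w\ne-1$, the constant solutions of (\ref{dyn}) with $\rho>0$ are exactly the points of $\TT$ with $W=w$. Equivalently, $w<1/3$, $H\neq0$ and
\begin{equation}\label{tau}
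\theta=0,\qquad \beta e_4+\tau e_2=0,\qquad \tau=\frac{1-w}{1-3w}.
\end{equation}
These are the solutions of~\cite{KPT,CPT}. The parameter $\tau$ increases with $w$, and equals $1/2$, $1$, $3/2$ at $w=-1$, $0$, $1/7$.

\subsection{Stability criterion}

At a regular stationary solution put
\begin{equation}\label{omega}
\begin{gathered}
A=u\cdot M^{-1}u,\qquad B=u\cdot M^{-1}g,\qquad C=g\cdot M^{-1}g,\\
\omega^2=A\,[\,C-w(1+w)\rho\,]-B^2 .
\end{gathered}
\end{equation}
The real number $\omega^2$ may have either sign.

\begin{proposition}\label{crit}
Let $H^*$ be a regular stationary solution. If $\omega^2<0$, it is unstable. If $\omega^2>0$, it is stable, and every solution starting close enough to $H^*$ is stationary or periodic. The periods tend to $2\pi/\omega$ as the initial data tend to $H^*$.
\end{proposition}

\begin{proof}
Since $\det M\ne0$, we can use $g$ as a coordinate near $H^*$. Then ${\cal E}(g)=E(H(g))$ is the Legendre transform of $f$, with gradient $H$ and Hessian $M^{-1}$. Normalize $V=1$ at the initial time, put $x=\ln V$, and define
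$$
K(x,P;\Pi)=e^{(1+w)x}\,{\cal E}\bigl(e^{-x}(\Pi+Pu)\bigr).
$$
Its derivatives are $K_P=V^w\theta$ and $K_x=V^{1+w}(wE-f)$. By (\ref{int}), the field equations are equivalent to
\begin{equation}\label{ham}
\dot x=e^{-wx}K_P,\qquad \dot P=-e^{-wx}K_x,\qquad \dot\Pi=0 .
\end{equation}
For each $\Pi$ this is a planar system which conserves $K$. The solution $H^*$ corresponds to a critical point $(0,P^*)$ of $K(\cdot\,;\Pi^*)$. There $H\cdot g=(1+w)\rho$, and
$$
K_{PP}=A,\qquad K_{xP}=-B,\qquad K_{xx}=C-w(1+w)\rho .
$$
So $\omega^2$ is the Hessian determinant of $K$.

If $\omega^2<0$, the critical point is a hyperbolic saddle. Its unstable manifold gives a non-constant solution $H(t)$ tending to $H^*$ as $t\to-\infty$, so $H^*$ is unstable.

If $\omega^2>0$, then $K$ or $-K$ is strictly convex on a fixed disc around $(0,P^*)$ for all $\Pi$ near $\Pi^*$; say $K$ is. Take any smaller concentric disc. For initial data close enough to $H^*$, the initial value of $K$ is less than its minimum on the boundary of that disc. The corresponding level set in the disc is therefore either the minimum point of $K$ or a closed convex curve without critical points. This proves stability and periodicity. As the data tend to $H^*$ the curves shrink, and the eigenvalues of (\ref{ham}) at their centre tend to $\pm i\omega$, which gives the limit of the periods.
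\end{proof}

Along a periodic solution $V$ is periodic, and each $a_i$ is a periodic function times $e^{\bar H_it}$, where the mean rates satisfy $\sum_i\bar H_i=0$.

We will use a second form of (\ref{omega}). Cramer's rule gives $A\det M=n\det M_\perp$. If $M_\perp$ is invertible, then $M_\perp^{-1}g_\perp=M^{-1}(g-Bu/A)$, and hence
\begin{equation}\label{perp}
\omega^2\det M=n\det M_\perp\,\bigl[\,g_\perp\cdot M_\perp^{-1}g_\perp-w(1+w)\rho\,\bigr].
\end{equation}

\subsection{The frequency in arbitrary dimension}

The matrix $M$ can be inverted explicitly on $\TT$. Put
$$
\nu=n-3,\qquad Z=\beta\zeta^2=\frac{\beta\sigma-2}{6},\qquad \kappa=1+w+(1+3w)Z,
$$
$$
F_\pm=\sum_{k=0}^n\frac{(\mp1)^ke_k}{\zeta^k}=\prod_i\Bigl(1\mp\frac{H_i}{\zeta}\Bigr),\qquad
G_\pm=\sum_{k=0}^n(k-3)\frac{(\mp1)^ke_k}{\zeta^k},
$$
$$
U=G_+G_-,\qquad J=G_+F_-+G_-F_+,\qquad N=F_+F_-,\qquad \Delta=(2-\nu Z)U-\nu J .
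$$
The last four quantities are real and depend on $\zeta$ only through $\zeta^2$. For $w>-1$ we have $\zeta^2>0$. This is clear for $\beta<0$, and for $\beta>0$ it follows from $\sigma/4<\beta e_4<\beta\sigma^2/8$.

\begin{proposition}\label{freq}
At any point of $\TT$ with $Z\ne0$ we have $\det M=(3Z)^{n-1}\Delta/9$. If $\Delta\ne0$, then, with $w=W(H)$,
\begin{equation}\label{main}
A=\frac{3(2U-\nu J)}{2\Delta},\qquad
\beta\omega^2=\frac{\kappa\,(2U-\nu J)+2J-4\nu N}{\Delta}.
\end{equation}
\end{proposition}

\begin{proof}
On $\TT$, homogeneity of $e_2$ and $e_4$ together with (\ref{stat}) gives $3g=MH-2H$ and $H\cdot MH=(5-3w)\rho$. Eliminating $g$ from (\ref{omega}),
\begin{equation}\label{gram}
9\omega^2=(1-9w^2)\rho A+4\Gamma,\qquad \Gamma=A\,(H\cdot M^{-1}H)-(u\cdot M^{-1}H)^2 .
\end{equation}
For $\theta=0$ the off-diagonal entries of $M$ are
\begin{equation}\label{Mij}
M_{ij}=-3Z+\beta(H_i^2+H_iH_j+H_j^2).
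\end{equation}
Let $D$ be diagonal with $D_i=3\beta(H_i^2-\zeta^2)$, and let $L=I-uu^T/3$. Using $Lu=-\nu u/3$, $LH=H$ and $\sum_iD_i=6+(18-3n)Z$, one checks entry by entry that
$$
M=L\,(-D+\gamma\,uu^T+\beta HH^T)\,L,\qquad \gamma=(6-3\nu Z)/\nu^2 .
$$
By continuity we may assume that $\det(-D)=(3Z)^nN\ne0$. Put
$$
\mu_k=\sum_i\frac{H_i^k}{D_i},\qquad \delta=\mu_0\mu_2-\mu_1^2,\qquad \lambda=1-\beta\mu_2+\gamma(\beta\delta-\mu_0).
$$
The formulas for the determinant and inverse of a rank-two perturbation give
\begin{equation}\label{wood}
\det M=\frac{\nu^2\lambda}{9}(3Z)^nN,\qquad A=\frac{9(\beta\delta-\mu_0)}{\nu^2\lambda},\qquad \Gamma=\frac{9\delta}{\nu^2\lambda}.
\end{equation}
Logarithmic differentiation of $F_\pm$ shows that $G_\pm/F_\pm=\sum_iH_i/(H_i\mp\zeta)-3$. Therefore
$$
\frac{G_+}{F_+}+\frac{G_-}{F_-}=6(\beta\mu_2-1),\qquad \frac{G_+}{F_+}-\frac{G_-}{F_-}=6\beta\zeta\mu_1 .
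$$
Together with $Z\mu_0=\beta\mu_2-n/3$, this yields
$$
\beta\mu_2-1=\frac{J}{6N},\qquad \mu_0=\frac{J-2\nu N}{6ZN},\qquad \beta\delta-\mu_0=\frac{2U-\nu J}{18ZN},\qquad \nu^2\lambda=\frac{\Delta}{3ZN}.
$$
Substitute these into (\ref{wood}) and (\ref{gram}), and use $\beta\rho(1-9w^2)+4=6\kappa$.
\end{proof}

\subsection{The (4+1)-dimensional case}

For $n=4$ put $S=\beta\sigma/4$ and $Q=\beta^2e_4$, so that $3Z=2S-1$ and $Q=2\tau S$. Now $G_\pm=G$ and $F_\pm=F\mp e_3/\zeta^3$, where
$$
Z^2G=Z+Q,\qquad Z^2F=Q-Z-2Z^2 .
$$
It follows that
\begin{gather*}
Z^3\Delta=(Z+Q)(4+3Z-Q),\qquad Z^3(2U-J)=4(Z+Q)(1+Z),\\
Z^3(2J-4N)=8(1+Z)(Q-Z-2Z^2)+4\beta^3e_3^2 .
\end{gather*}
Also $\kappa(Z+Q)+2(Q-Z-2Z^2)=Q(3-w+4wS)$, because $2S(1-w)=Q(1-3w)$. Proposition~\ref{freq} becomes
\begin{gather}
\det M=(3Q+2S-1)(3+2S-Q),\qquad \det M_\perp=(3Q+2S-1)(1+S),\label{det4}\\
\omega^2=\frac{4\NN}{\det M},\qquad \NN=2\beta e_4(1+S)(3-w+4wS)+3\beta^2e_3^2 .\label{om4}
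\end{gather}
By continuity these formulas, with $w=W(H)$, hold also at $Z=0$. Note that $3+2S-Q=3-\beta WE$.

\begin{lemma}\label{signs}
For $n=4$ the following hold on $\TT$.

(a) $\det M_\perp>0$. Thus $A$ has the sign of $\det M$.

(b) If $W\ge0$, then $\NN>0$.

(c) If $W\ge w_*$, then $\det M\le0$.
\end{lemma}

\begin{proof}
Let $\beta>0$. We have $3Q-2S=\beta E>0$, and $Q\le S^2$ by the inequality of arithmetic and geometric means. So $S>2/3$ and $3Q+2S-1>0$, which gives (a). Part (b) is immediate from (\ref{om4}). If $W\ge1/7$, then $\tau\ge3/2$, and $Q=2\tau S\le S^2$ gives $S\ge3$. Hence $Q-2S=2(\tau-1)S\ge3$, which is (c).

Let $\beta<0$. Then $e_4<0$, so three of the $H_i$ have one sign. If $d$ is the fourth, then $|e_4|\le d^4/27$ and $\sigma\ge4d^2/3$, whence $|Q|\le S^2/3$. Both $S$ and $Q$ are negative, and $E>0$ means $3|Q|>2|S|$. So $S<-2$, and both factors of $\det M_\perp$ are negative, which gives (a). If $W\ge0$, then $3-\beta WE>0$, which gives (c). Moreover $(1+S)(3-W+4WS)\ge3(1+S)>3S$, so
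$$
\NN>6\beta e_4S+3\beta^2e_3^2=3\beta^2(e_3^2-e_2e_4).
$$
This is positive by Newton's inequality $3e_3^2\ge8e_2e_4$, since $e_2e_4>0$.
\end{proof}

Proposition~\ref{crit} and Lemma~\ref{signs} decide the stability of every regular stationary solution with $w\ge0$ in $4+1$ dimensions. For $\alpha<0$ all of them are unstable. For $\alpha>0$ such a solution is stable if and only if its pressure satisfies
\begin{equation}\label{pressure}
w\rho<\frac{3}{4\alpha},
\end{equation}
and this is impossible for $w\ge1/7$. Since no stationary solutions exist for $w\ge1/3$ in any dimension, the ``only if'' in part 1 of the Theorem is proved.

\section{Periodic regimes}

In the first three subsections we find, for every $-1<w<w_*$, a regular stationary solution with $\omega^2>0$. By Proposition~\ref{crit} it is stable, and all nearby data with $\theta\ne0$ give periodic solutions. This proves the rest of part 1, and part 2. The last subsection proves part 3.

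\subsection{Positive coupling in 4+1 dimensions}

Let $\alpha>0$ and take the solution $H=(h,h,-h,-h)$, $\beta h^2=2\tau$, of~\cite{CPT}. Here $S=2\tau$, $Q=S^2$ and $e_3=0$. Thus $\det M=(1+S)^2(3S-1)(3-S)$ and $3-w+4wS=(1+w)(1+S)$, and (\ref{om4}) gives
\begin{equation}\label{twotwo}
\omega^2=\frac{8(1+w)(1-w)^2}{\alpha\,(5-3w)(1-7w)} .
\end{equation}
For $-1<w<1/7$ the solution is regular and $\omega^2>0$. For dust, for example, $h^2=1/(2\alpha)$, $\rho=2/\alpha$ and $\omega^2=8/(5\alpha)$.

\subsection{Negative coupling and negative pressure}

Let $\alpha<0$, $-1<w<0$ and $n\ge4$, so that $1/2<\tau<1$. We find a curve of stationary solutions along which $\omega^2$ has a simple pole, and hence takes both signs. Put $k=n-2$ and
$$
H=(a,\dots,a,b,c),\qquad b+c=-ka .
$$
Label the off-diagonal entries of $M$ by the corresponding values of $H$, and put $\chi=M_{bc}=1+\beta\binom k2a^2$. Since $\beta<0$, $\chi$ has a simple zero $a_0>0$. We have
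$$
e_2=bc-\tfrac12k(k+1)a^2,\qquad \beta e_4=(\chi-1)\,bc+\beta\Bigl[\tbinom k4-k\tbinom k3\Bigr]a^4 .
$$
As $\tau\ne1$, condition (\ref{tau}) determines $bc$ as a smooth function of $a$ near $a_0$. At $a=a_0$ we get $(1-\tau)e_2=e_2+\beta e_4=-n(n-1)a^2/4$, and so
\begin{equation}\label{abac}
(a-b)(a-c)=\tfrac12n(n-1)a^2+e_2=\frac{n(n-1)(1-2\tau)}{4(1-\tau)}\,a^2<0 .
\end{equation}
Thus $b$ and $c$ are real and distinct near $a_0$, and we obtain a smooth curve of stationary solutions with the given $w$.

The vectors supported on the first $k$ coordinates and with zero sum are eigenvectors of $M$ with eigenvalue $-M_{aa}$. Computing the remaining $3\times3$ determinant,
$$
\det M=(-M_{aa})^{k-1}\,\chi\,\bigl[\,2kM_{ab}M_{ac}-(k-1)M_{aa}\chi\,\bigr].
$$
At $a_0$, inequality (\ref{abac}) says that $\sigma>n(n-1)a^2$. Then (\ref{Mij}) and $M_{bc}=0$ give
$$
M_{aa}=1+\beta(3a^2-\sigma/2)>0,\qquad M_{ab}=\beta(1-k)a(a-c),\qquad M_{ac}=\beta(1-k)a(a-b).
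$$
So $M_{ab}M_{ac}<0$, and $\det M$ has a simple zero at $a_0$.

The kernel of $M$ at $a_0$ is therefore one-dimensional. It is spanned by $(0,\dots,0,M_{ac},-M_{ab})$, which is not in $u^\perp$, so $M_\perp$ is invertible. Let $z=(0,\dots,0,1,-1)$ and $v=(1,\dots,1,0,0)$. At $a_0$ we have $Mz=(M_{ab}-M_{ac})v\ne0$, and $g_b=g_c$ by (\ref{gdiff}). Hence $g_\perp$ is a multiple of $v_\perp$, and $M_\perp^{-1}g_\perp$ is a multiple of $z$. Since $g\cdot z=0$, it follows that $g_\perp\cdot M_\perp^{-1}g_\perp=0$. By (\ref{perp}),
$$
\omega^2\det M\longrightarrow-n\,w(1+w)\rho\,\det M_\perp\ne0\qquad(a\to a_0).
$$
As $\det M$ changes sign at $a_0$, the nearby solutions on one side of $a_0$ are regular and have $\omega^2>0$.

\subsection{Five or more spatial dimensions}

For $n\ge5$ it remains to treat $\alpha>0$ with $-1<w<1/3$, and $\alpha<0$ with $0\le w<1/3$. Fix numbers $\xi$ and $j$ with
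\begin{equation}\label{adm}
0<\xi<1,\qquad \beta j<0 .
\end{equation}
For large $\zeta>0$ let $H_1,\dots,H_5$ be the roots of $X^5+e_2X^3-e_3X^2+e_4X-e_5$, where
$$
e_2=-3\zeta^2-\frac1\beta,\qquad e_3=2\xi\zeta^3,\qquad e_4=-\frac{\tau e_2}{\beta},\qquad e_5=\frac{j\zeta^3}{2\beta},
$$
and let the other $H_i$ vanish. The roots are real for large $\zeta$. Indeed, three of them, divided by $\zeta$, tend to the three distinct nonzero real roots of $X^3-3X-2\xi$. The other two tend to the two distinct real roots of $4\xi X^2+j/\beta$. By (\ref{tau}), $H$ is a stationary solution with the given $w$, and $\zeta$ is the parameter of Proposition~\ref{freq}.

Put $y=1+3\tau$. As $\zeta\to\infty$ we have $ZG_\pm\to y\mp j$ and $F_\pm\to-2(1\pm\xi)$, so
$$
Z^2U\to y^2-j^2,\qquad ZJ\to-4(y+j\xi),\qquad N\to4(1-\xi^2).
$$
Define
$$
R_1=(1+3w)(y+j\xi)-4(1-\xi^2),\qquad R_2=j^2+4j\xi+y(4-y).
$$
Then $Z\Delta\to\nu R_2$. If $R_2\ne0$, the solution is regular for large $\zeta$, and (\ref{main}) gives a limit independent of the dimension:
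\begin{equation}\label{limit}
\omega^2/\zeta^2\longrightarrow4R_1/R_2 .
\end{equation}
So we need $R_1R_2>0$ at some point satisfying (\ref{adm}). By continuity, a point with $\beta j<0$ and $\xi=0$ or $\xi=1$ will also do.

\begin{enumerate}
\item For $0<w<1/3$ we have $y>4$. Take $\xi=0$ and $|j|>y$, with the sign of $j$ opposite to that of $\beta$. Both $R_1$ and $R_2$ are positive.
\item For $w=0$ we have $R_1=4\xi(j+\xi)$ and $R_2=j(j+4\xi)$. Take $\xi=1/2$. Both are positive at $j=1$, and both are negative at $j=-1$. This covers both signs of $\beta$.
\item For $-1<w<0$, $w\ne-1/3$ and $\beta>0$ we have $5/2<y<4$. At $\xi=1$,
$$R_1=(1+3w)(y+j),\qquad R_2=(y+j)(j+4-y).$$
Take $y-4<j<0$ if $w>-1/3$, and $j<-y$ if $w<-1/3$.
\item For $w=-1/3$ and $\beta>0$ we have $y=3$. Take $j=-2$ and $\xi=15/16$. Then $R_1<0$ and $R_2=-1/2$.
\end{enumerate}
This completes the proof of parts 1 and 2 of the Theorem.

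\subsection{Absence of oscillations above the threshold in 4+1 dimensions}

Instability of all stationary solutions does not by itself exclude oscillations of large amplitude. To exclude them we compare the two turning points of the volume, both of which lie in $\TT$. We first show that a point of $\TT$ can be recovered from $g_\perp$.

\begin{lemma}\label{inj}
Let $n=4$. If two points of $\TT$ have the same $g_\perp$ and the same sign of each $H_i$, then they coincide.
\end{lemma}

\begin{proof}
On $\TT$ we have $g_i=\epsilon/H_i-H_i$, where $\epsilon=\beta e_4>0$. Fix the signs, among which both $+$ and $-$ occur, and fix $q=g_\perp$. For arbitrary $\epsilon>0$ and real $m$, the equation
$$
\epsilon/h_i-h_i=q_i+m
$$
has exactly one root $h_i$ of the prescribed sign. The sum $\sum_ih_i$ has negative derivative in $m$ and takes all real values. So it vanishes for a unique $m=m(\epsilon)$, and we obtain a smooth curve $h(\epsilon)$. Put
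$$
\Phi(\epsilon)=3\epsilon-\tfrac12\sum_ih_i^2,\qquad \Psi(\epsilon)=\ln|\beta h_1h_2h_3h_4/\epsilon| .
$$
Every point of $\TT$ with the given data lies on this curve and has $\Psi=0$ and $\Phi=E>0$.

Let a prime denote $d/d\epsilon$, and let $r_i=h_i'/h_i$. Differentiation gives $(h_i^2+\epsilon)r_i=1-m'h_i$ and $\sum_ih_ir_i=0$. Therefore
$$
\sum_i(h_i^2+\epsilon)r_i=4,\qquad \sum_i(h_i^2+\epsilon)r_i^2=\sum_ir_i,\qquad \Phi'=\epsilon\sum_ir_i-1=\epsilon\Psi' .
$$
By the Cauchy-Schwarz inequality, $\sum_ir_i\ge16/\sum_i(h_i^2+\epsilon)$. Where $\Phi\ge0$, the denominator is at most $10\epsilon$, so $\Phi'=\epsilon\Psi'\ge3/5$. Hence the set $\{\Phi>0\}$ is an interval, and $\Psi$ is strictly increasing on it. So $\Psi$ has at most one zero there.
\end{proof}

\begin{proof}[Proof of part 3 of the Theorem]
Let $w\ge w_*$ and consider a regular non-stationary solution. At a zero of $\theta$, equation (\ref{dyn}) gives
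$$
\dot\theta=AE\,(W-w).
$$
Here $A\ne0$ by Lemma~\ref{signs}(a), and $W\ne w$ because the solution is not stationary. So the zeros of $\theta$ are simple.

Suppose there are at least two, and take two consecutive ones. They are a minimum $V_-$ and a maximum $V_+>V_-$ of the volume, reached at points $H^-,H^+\in\TT$. The sign of $\det M$ is constant along the solution. If it were positive, then $A>0$ and $W(H^-)>w\ge w_*$, contrary to Lemma~\ref{signs}(c). So $A<0$ at both points. Using also (\ref{int}), we have
\begin{equation}\label{turn}
W(H^-)<w<W(H^+),\qquad g_\perp(H^-)=e^{s_0}g_\perp(H^+),\qquad s_0=\ln(V_+/V_-)>0 .
\end{equation}

\emph{Step 1: $H^-$ and $H^+$ have the same signs.} The system is invariant under permutations, so an equality $H_i=H_j$ holds either always or never. Thus the ordering of the $H_i$ is preserved. For $\beta>0$ every point of $\TT$ has two positive and two negative entries, and the claim follows.

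For $\beta<0$, after a permutation and possibly the symmetry $H(t)\to-H(-t)$, we may assume that $H_1\ge H_2\ge H_3>0>H_4$ at $H^+$. Since $W(H^+)>0$, relations (\ref{stat}) give there
$$
|\beta|H_1H_2H_3|H_4|=\beta e_4>\sigma/2>H_3|H_4| .
$$
Thus $M_{34}=1+\beta H_1H_2<0$ at $H^+$. The entry $M_{34}$ never vanishes along the solution. If $H_3\ne H_4$, this follows from the conservation of $V(H_4-H_3)M_{34}$, by (\ref{gdiff}) and (\ref{int}). If $H_3\equiv H_4$, it follows because $-M_{34}$ is an eigenvalue of $M$. Hence $H_1$ and $H_2$ stay positive. At $H^-$ we have $e_4<0$, and the ordering forces $H_3>0>H_4$.

\emph{Step 2: a path in $\TT$ from $H^+$.} By Lemma~\ref{signs}(a), the equation
$$
\frac{dH}{ds}=M_\perp^{-1}g_\perp,\qquad H(0)=H^+,
$$
defines a curve in $\TT$, along which $g_\perp=e^sg_\perp(H^+)$. On this curve $dE/ds=H\cdot g=(1+W)E$ and $df/ds=g_\perp\cdot M_\perp^{-1}g_\perp$. By (\ref{perp}) and (\ref{om4}),
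$$
E\,\frac{dW}{ds}=g_\perp\cdot M_\perp^{-1}g_\perp-W(1+W)E=\frac{\NN}{\det M_\perp}.
$$
The last equality holds on the dense subset of $\TT$ where $\det M\ne0$, and so on all of $\TT$.

Since $W(H^+)>0$, Lemma~\ref{signs}(a,b) shows that $W$ increases for $s\ge0$. Then $0<W<1/3$, so $E(H^+)\le E\le E(H^+)e^{4s/3}$ and $\sigma\le E$. For bounded $s$ the curve thus stays in a compact subset of $\TT$, and so it exists for all $s\ge0$. The signs of the $H_i$ do not change along it, because $e_4\ne0$ on $\TT$.

By Step 1 and (\ref{turn}), the points $H(s_0)$ and $H^-$ have the same signs and the same $g_\perp$. By Lemma~\ref{inj} they coincide. But $W(H(s_0))>W(H^+)>W(H^-)$, a contradiction.
\end{proof}

Along a periodic solution $E$ is periodic. Since $V^{1+w}E$ is constant, so is $V$, which then has infinitely many critical points. This gives the last statement of the Theorem.

\section{Conclusions}

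Near a constant-volume exponential solution, the flat anisotropic Einstein-Gauss-Bonnet model reduces to a family of planar Hamiltonian systems. Whenever the quantity $\omega^2$ in (\ref{main}) is nonzero, its sign decides nonlinear stability. When it is positive, the nearby oscillations are exactly periodic.

For $n\ge5$, stable stationary solutions and open families of periodic ones exist in the whole range $-1<w<1/3$ where stationary solutions exist, for both signs of the coupling. The $(4+1)$-dimensional model is exceptional. Its thresholds are $w=1/7$ for $\alpha>0$ and $w=0$ for $\alpha<0$, and they apply to oscillations of every amplitude. So the restriction to $w<0$ suggested by the numerical results of~\cite{KPT} is exact for negative coupling. For positive coupling it fails, and at $w\ge0$ stability is governed by the pressure bound (\ref{pressure}).

Our stability statements concern flat homogeneous diagonal metrics, and we make no claim about inhomogeneous perturbations. For $n\ge5$ and $w\ge1/3$ we have not excluded periodic solutions unrelated to stationary ones. Any such solution must enter the region $\theta^2\ge\sigma$, because outside it $\dot P=\frac13V[\theta^2-\sigma+(1-3w)\rho]<0$.

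\end{document}
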